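\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{maintheorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eigen}{\mathcal{E}}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sm}{\setminus}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\ins}{ins}
\DeclareMathOperator{\del}{del}

\title[Cutoff and hidden symmetry for random-to-random]{Cutoff and hidden symmetry for the $q$-deformed random-to-random family}
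\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the $k$-random-to-random shuffle in the Hecke algebra $\HH_n(q)$ has total variation cutoff whenever its mixing time diverges, for arbitrary sequences $k=k_n$ and $q=q_n\ge1$. The cutoff time is given by one formula with three phases, separated at $q^n=n^{1/3}$ and $q^n=n^2$. In the middle phase the deck is mixed before its $L^2$ cutoff, by a constant factor. We also show that inserting and deleting letters extends quantum Schur--Weyl duality to an action of $U_{\sqrt q}(\gl_{N+1})$ on words in $N$ letters. This explains why the shuffles commute, as asked by Reiner, and it gives a conservation law used in the proof of cutoff.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{$k$-random-to-random shuffle} takes $k$ random cards out of a deck of $n$ and puts them back in random places. Reiner--Saliola--Welker \cite{RSW} discovered that these shuffles commute, and their spectra were found by Dieker--Saliola \cite[$k=1$]{DS} and Lafreni\`ere \cite[$k>1$]{Laf}. Axelrod-Freed--Brauner--Chiang--Commins--Lang \cite[$k=1$]{ABCCL} and Brauner--Commins--Grinberg--Saliola \cite[all $k$]{BCGS} deformed them to elements $\R_{n,k}$ of the Iwahori--Hecke algebra $\HH_n(q)$. For real $q\ge1$, a multiple $P=P_{n,k}$ of $\R_{n,k}$ is a Markov chain on $\symm_n$. Its stationary distribution is the Mallows measure $\pi(w)\propto q^{\ell(w)}$.

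The introduction of \cite{BCGS} singles out two problems. The first is whether these chains have \emph{cutoff}. The published answers are for $k=1$. When $q=1$, Subag \cite{Sub} and Bernstein--Nestoridi \cite{BN} proved cutoff at $(\frac34+o(1))n\log n$. When $q>1$ is fixed, Arfaee--Wong \cite{AW} proved cutoff at $n/2$, building on Diaconis--Ram \cite{DR}. The second problem, due to Reiner, is to explain the commutativity of the family conceptually, without a recursion. In this paper we solve both.

Let $d(t)$ and $d_2(t)$ be the total variation and $L^2(\pi)$ distances to stationarity after $t$ steps, from the worst initial deck. Write $[m]=1+q+\cdots+q^{m-1}$, and set
\[
p=\frac{[n-k]}{[n]},\qquad \gamma=\log\frac1p,\qquad a_n=\frac{n\log q}{\log n},
\]
\[
\varphi(a)=\begin{cases}\frac34(1+a)&0\le a\le\frac13,\\[2pt] \frac15(4+3a)&\frac13\le a\le2,\\[2pt] \frac12(2+a)&a\ge2,\end{cases}
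\qquad\qquad
\varphi_2(a)=\begin{cases}\frac34(1+a)&0\le a\le1,\\[2pt] \frac12(2+a)&a\ge1.\end{cases}
\]
We exclude $k\ge n-1$, since then one step produces $\pi$ exactly.

\begin{maintheorem}\label{thm:main}
Let $q=q_n\ge1$ and $1\le k=k_n\le n-2$ be arbitrary sequences, and put
\[
t_*=\frac{\varphi(a_n)\log n}{\gamma},\qquad t_2=\frac{\varphi_2(a_n)\log n}{\gamma}.
\]
Fix $0<\delta<1$ and let $n\to\infty$.
\begin{enumerate}
\item \textsf{Cutoff:} If $t_*\to\infty$, then $d(\lfloor(1-\delta)t_*\rfloor)\to1$ and $d(\lceil(1+\delta)t_*\rceil)\to0$.\smallskip
\item \textsf{$L^2$ cutoff:} If $t_*\to\infty$, then $d_2(\lfloor(1-\delta)t_2\rfloor)\to\infty$ and $d_2(\lceil(1+\delta)t_2\rceil)\to0$.\smallskip
\item \textsf{Bounded mixing time:} If $t_*$ is bounded, then $d(t)\to0$ for some fixed $t$.
\end{enumerate}
\end{maintheorem}

\begin{example}
For fixed $q>1$ and $k=o(n)$, cutoff occurs at $n/(2k)$. For $k=1$ and $q=e^{\theta/n}$, it occurs at $\frac34\frac{1-e^{-\theta}}{\theta}\,n\log n$. For $k=1$ and $q=n^{1/n}$, it occurs at $7n/5$, whereas the $L^2$ cutoff is at $3n/2$.
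\end{example}

We have $\varphi<\varphi_2$ throughout the \emph{middle phase} $\frac13<a<2$. There the $L^2$ bound used in \cite{AW,BN,DR} gives the wrong constant, however precisely the eigenvalues are known. Theorem~\ref{thm:main} locates the cutoff to first order; unlike \cite{AW,BN}, we do not estimate the window.

Our second result concerns the space $\TT=\bigoplus_{n\ge0}V^{\otimes n}$ of all words in $N=\dim V$ letters. By Jimbo's duality \cite{Jim}, the quantum group $\UU_N=U_{\sqrt q}(\gl_N)$ acts on $V^{\otimes n}$ and commutes with $\HH_n(q)$. For $q=1$, we take $\UU_N$ to be the enveloping algebra.

\begin{maintheorem}\label{thm:main2}
Let $q>0$.
\begin{enumerate}
\item \textsf{Hidden symmetry (Theorem~\ref{thm:action}):} The action of $\UU_N$ on $\TT$ extends to $\UU_{N+1}$. Each operator $\bigoplus_n\R_{n,k}$ is the action of an element of $\UU_{N+1}$.\smallskip
\item \textsf{Commutativity is Schur's lemma (Theorem~\ref{thm:branch}):} The space $\TT$ is a direct sum of irreducible $\UU_{N+1}$-modules, each multiplicity-free over $\UU_N$. Hence the operators that come from $\UU_{N+1}$ and commute with $\UU_N$ form a commutative algebra.
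\end{enumerate}
\end{maintheorem}

The horizontal strips $\lambda\sm\mu$ that index the eigenvalues thus come from a Gelfand--Tsetlin branching rule: $\mu$ labels a $\UU_{N+1}$-module, and $\lambda$ labels a $\UU_N$-module inside it. For $q=1$, insertion and deletion operators and commutation relations for them appear in \cite{DS}, and an action of the unitary group $U(N,1)$ on the completion of $\TT$ goes back to Voiculescu \cite{Voi}.

\subsection*{Outline of Proof Strategy}
Here is the heuristic behind $\varphi$. Suppose $a_n\to a$ and $p^t=n^{-u}$, and look near a position $x\ge n/2$ with $q^x=n^\xi$. About $n^{1+a-\xi-u}$ cards there have never been carried away, and they have drifted by about $n^{(1-\xi)_+/2}$ places. They can be detected if some exist, and if they outnumber the fluctuations in the number of cards that are this close to home by chance. These two conditions give
\begin{equation}\label{eq:var}
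\varphi(a)=\max_{a/2\le\xi\le a}\ \min\Big\{1+a-\xi,\ \ 1+\frac a2-\frac{(1-\xi)_+}{4}\Big\}.
\end{equation}
The maximum is attained at $\xi=a$, $\xi=(1+2a)/5$ and $\xi=a/2$ in the three phases. The $L^2$ distance sees only the second condition.

For the lower bound we use a statistic supported near the optimal position. We control its variance with pairs of lines in $\mathbb F_q^n$, interpolating in $q$. For the upper bound in the middle phase we place a wall at the optimal position. We measure cards below the wall in $L^1$ and cards above it in $L^2$, changing the norm for a card when it crosses. By Theorem~\ref{thm:main2}, the quantity $|\mu|$ for the part of the deck above the wall is conserved. This lets us use the spectrum although that part keeps gaining and losing cards.

\subsection*{Organization of the paper}
\begin{itemize}
\item Section~\ref{sec:background} collects definitions and the results that we quote.
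\item Section~\ref{sec:symmetry} proves Theorem~\ref{thm:main2} and the conservation law.
\item Section~\ref{sec:spectral} proves the $L^2$ upper bound, which is sharp in the two outer phases.
\item Section~\ref{sec:middle} proves the upper bound in the middle phase.
\item Section~\ref{sec:lower} proves the lower bounds and completes the proof of Theorem~\ref{thm:main}.
\end{itemize}

\subsection*{Notation}
We work over $\mathbb R$ and omit $q$ from $\HH_n(q)$, from $q$-factorials $[m]!$ and from $q$-binomial coefficients. We write $(i,j]=\{i+1,\dots,j\}$. Position $1$ is the top of the deck. The letter $C$ denotes absolute constants.

\section{Background and key definitions}\label{sec:background}

We describe the shuffles in \S\ref{ssec:shuffles}, Fourier analysis on $\HH_n$ in \S\ref{ssec:fourier}, and the spectrum in \S\ref{ssec:spectrum}. General references are \cite{DR,GP,Mat}. Outside Section~\ref{sec:symmetry}, we assume $q\ge1$.

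\subsection{The shuffles}\label{ssec:shuffles}
Rescale the standard basis of $\HH_n$ to $\tau_w=q^{-\ell(w)}T_w$, and put $\tau_i=\tau_{s_i}$. Then
\begin{equation}\label{eq:rule}
\tau_w\tau_i=\begin{cases}\tau_{ws_i}&\text{if }w(i)<w(i+1),\\ q^{-1}\tau_{ws_i}+(1-q^{-1})\tau_w&\text{if }w(i)>w(i+1).\end{cases}
\end{equation}
Let $*$ be the anti-involution $\tau_w\mapsto\tau_{w^{-1}}$. We view $g=\sum g_w\tau_w$ as a signed measure on $\symm_n$, and call it \emph{stochastic} if it is a probability measure. By \eqref{eq:rule}, the norm $\|g\|_1=\sum|g_w|$ is submultiplicative.

Let $\HH_{(i,j]}$ be the subalgebra generated by $\tau_{i+1},\dots,\tau_{j-1}$. Its \emph{symmetrizer} $e_{(i,j]}$ is the stochastic element with coefficients proportional to $q^{\ell(w)}$. This is a self-adjoint idempotent that absorbs these generators on both sides. In particular, $\pi=e_{(0,n]}$. For $h\le m$, define
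\[
U_{m,h}=\sum_{i=1}^h\frac{q^{h-i}}{[h]}\,\tau_{m-1}\tau_{m-2}\cdots\tau_i,\qquad b_h=U_{h,h},\qquad\text{so that}\qquad U_{m,h}=\tau_{m-1}\cdots\tau_h\,b_h.
\]
We call $U_{m,h}$ an \emph{upward sweep} and $U_{m,h}^*$ a \emph{downward sweep}. The Markov chain is right multiplication by
\[
P=P_{n,k}=b_{n,k}^*b_{n,k},\qquad\text{where}\quad b_{n,k}=b_{n-k+1}\cdots b_{n-1}b_n.
\]
In the notation of \cite{BCGS}, we have $\B_h=[h]b_h$ and $[k]!\,\R_{n,k}=\B_n^*\cdots\B_{n-k+1}^*\B_{n-k+1}\cdots\B_n$. We use the following fact from \cite[\S2]{BCGS}:
\begin{equation}\label{eq:absorb}
b_{n,k}=e_{(n-k,n]}\,b_{n,k}.
\end{equation}

\subsection{Fourier analysis}\label{ssec:fourier}
For $\lambda\vdash m$, the Specht module $S^\lambda$ has dimension $f^\lambda$, character $\chi^\lambda$, and an inner product for which $*$ is the adjoint. Since $\tau_i$ has eigenvalues $1$ and $-1/q$, stochastic elements act as contractions. The \emph{generic degree} is
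\[
D_\lambda=q^{\sum_i(i-1)\lambda_i}\,[m]!\Big/\prod_{\square\in\lambda}[\operatorname{hook}(\square)].
\]
For $g\in\HH_m$, the Plancherel formula and Schur's relations say that
\begin{gather}
\|g\|_2^2:=\sum_{w\in\symm_m}\frac{[m]!}{q^{\ell(w)}}\,g_w^2=\sum_{\lambda\vdash m}D_\lambda\,\chi^\lambda(g^*g),\label{eq:planch}\\
\sum_{w\in\symm_m}q^{\ell(w)}\tau_w\,g\,\tau_w^*\quad\text{acts on $S^\lambda$ as the scalar}\quad[m]!\,\chi^\lambda(g)/D_\lambda.\label{eq:schur}
\end{gather}
The norm $\|\cdot\|_2$ depends on the ambient algebra $\HH_m$, but $\|g\|_1\le\|g\|_2$ always holds. Left multiplication by $\tau_w$ fixes $\pi$ and contracts both norms. Hence $d(t)=\frac12\|P^t-\pi\|_1$ and $d_2(t)=\|P^t-\pi\|_2$.

The \emph{level} of $\lambda\vdash m$ is $r=m-\lambda_1$, and $\bar\lambda\vdash r$ is $\lambda$ without its first row. Let $\Pi_r\in\HH_m$ be the central idempotent that projects on the $S^\lambda$ of level $r$. We say that $g$ has level $r$ if $g=\Pi_rg$, and we define ``level at most $r$'' similarly. By the branching rule, an element of level $r$ in $\HH_m$ has components only in levels $r$ and $r+1$ of $\HH_{m+1}$.

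Let $c(\square)$ be the content of a box, and put $y_\square=m-r-1-c(\square)$. Telescoping the hooks of the first row gives
\begin{equation}\label{eq:zeta}
\zeta_\lambda:=\qbinom mr\frac{D_{\bar\lambda}}{D_\lambda}=\prod_{\square\in\lambda\text{ below row }1}\frac{[y_\square+1]}{q\,[y_\square]}=\prod_{\square\in\lambda\text{ below row }1}\Big(1+\frac1{q\,[y_\square]}\Big)\ge1.
\end{equation}

\begin{lem}\label{lem:count}
Let $e$ be the product of the symmetrizers of at most $M+1$ intervals that partition $(0,m]$. If $Q=geg'\in\HH_m$ is a self-adjoint idempotent, then $\|\Pi_rQ\|_2^2\le[m]^r\binom{M+r}r$. In particular, $\|\Pi_r\|_2^2\le[m]^r\binom{m-1+r}r\le(m[m])^r$.
\end{lem}

\begin{proof}
The rank of $e$ on $S^\lambda$ is the number of semistandard tableaux of shape $\lambda$ and a given content with at most $M+1$ letters. Such a tableau is determined by its part below the first row, which uses at most $M$ letters. That part is determined by its content and its standardization. Hence $\chi^\lambda(Q)\le\binom{M+r}rf^{\bar\lambda}$. By \eqref{eq:zeta}, and \eqref{eq:planch} for $1\in\HH_r$, the sum of $D_\lambda f^{\bar\lambda}$ over level $r$ is at most $\qbinom mr[r]!\le[m]^r$.
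\end{proof}

We also need the multiplicative Jucys--Murphy elements of $\HH_m$, in the mirrored form
\begin{equation}\label{eq:JM}
L_i=q^{m-i}\,\tau_i\cdots\tau_{m-1}\tau_{m-1}\cdots\tau_i\qquad(1\le i\le m).
\end{equation}
They commute. On each joint eigenvector in $S^\lambda$, their eigenvalues are the numbers $q^{c(\square)}$, $\square\in\lambda$, in some order.

\subsection{The spectrum}\label{ssec:spectrum}

\begin{theorem}[{\cite[\S\S5--6]{BCGS}}]\label{thm:BCGS}
The module $S^\lambda$, $\lambda\vdash n$, has a joint eigenbasis for the $\R_{n,k}$. Each basis vector is attached to a horizontal strip $\lambda\sm\mu$. Its eigenvalue $\eigen^{(k)}_{\lambda\sm\mu}$ is $1$ for $k=0$, positive for $k\le n-|\mu|$, and zero for $k>n-|\mu|$. If $k\ge1$ and $\lambda'\supseteq\mu$ is obtained by removing a box $\square$ from $\lambda$, then
\[
\eigen^{(k)}_{\lambda\sm\mu}=q^k\eigen^{(k)}_{\lambda'\sm\mu}+[n+1-k+c(\square)]\,\eigen^{(k-1)}_{\lambda'\sm\mu}.
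\]
For $\lambda=(n-1,1)$, the partitions that occur are $\mu=(j-1,1)$ with $2\le j\le n$.
\end{theorem}

For $j\le h$, let $Q_j^{(h)}$ be the self-adjoint idempotent that generates the left ideal $\HH_hb_{h,h-j}$. For $j>h$, put $Q_j^{(h)}=1$. For $j\le h$ this idempotent is the projection on the image of $P_{h,h-j}$, that is, on the span of the eigenvectors with $|\mu|\le j$. By \eqref{eq:absorb}, it has the form $g\,e_{(j,h]}\,g'$ with $g,g'\in\HH_h$.

\section{The hidden symmetry}\label{sec:symmetry}

In this section we prove Theorem~\ref{thm:main2}. We do not use Theorem~\ref{thm:BCGS}.

Put $v=\sqrt q$, and let the words in the letters $1,\dots,N$ be an orthonormal basis of $\TT$. The generator $T_i$ acts on the right, on the letters in positions $i$ and $i+1$, by the self-adjoint rule
\[
xx\mapsto q\,xx,\qquad xy\mapsto v\,yx,\qquad yx\mapsto v\,xy+(q-1)\,yx\qquad(x<y).
\]
The generator $K_i$ of $\UU_N$ multiplies a word by $v$ once for each letter $i$. On single letters, $E_i$ sends $i+1$ to $i$, $F_i$ sends $i$ to $i+1$, and both kill all other letters. With $\widetilde K_i=K_iK_{i+1}^{-1}$, they act on words through
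\begin{equation}\label{eq:coprod}
\Delta E_i=E_i\otimes\widetilde K_i+1\otimes E_i,\qquad\Delta F_i=F_i\otimes1+\widetilde K_i^{-1}\otimes F_i.
\end{equation}
For $q=1$, the exponents of the $K_i$ serve as Cartan generators, and $(\widetilde K_i-\widetilde K_i^{-1})/(v-v^{-1})$ is read as a limit.

For a letter $x$ and a word $\omega$ of length $n$, define $\ins_x(\omega)=(\omega x)\B_{n+1}$, and let $\del_x$ be the adjoint of $\ins_x$. The new generators are
\[
K_{N+1}=v^{-(n+1)}\ \text{ on }V^{\otimes n},\qquad E_N=\ins_N,\qquad F_N=-v\,\widetilde K_N^{-1}\del_N.
\]

\begin{theorem}\label{thm:action}
These operators define an action of $\UU_{N+1}$ on $\TT$. Its image contains all $\ins_x$ and $\del_x$, and
\begin{equation}\label{eq:Rins}
\bigoplus_n\R_{n,k}=\frac1{[k]!}\sum_{x_1,\dots,x_k}\ins_{x_1}\cdots\ins_{x_k}\del_{x_k}\cdots\del_{x_1}.
\end{equation}
\end{theorem}

\begin{proof}
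The relations involving the $K_i$ are immediate. Also, $E_i^*$ is a nonzero multiple of $\widetilde K_iF_i$ for every $i\le N$.

\emph{The commutator $[E_N,F_N]$.} Fix the subword of letters smaller than $N$, of length $m$ say. A word is then a tensor $|g_0\rangle\otimes\cdots\otimes|g_m\rangle$, where $g_i$ is the number of letters $N$ in the $i$-th gap. On one gap, define
\[
E|g\rangle=[g+1]\,|g+1\rangle,\qquad\widetilde K|g\rangle=v^{2g+1}|g\rangle,\qquad F|g\rangle=-v\widetilde K^{-1}E^*|g\rangle=-q^{1-g}[g]\,|g-1\rangle.
\]
This is a $U_v(\mathfrak{sl}_2)$-module, because $[E,F]$ acts on $|g\rangle$ by $q^{-g}([g+1]^2-q[g]^2)=q^{-g}[2g+1]$. When an inserted letter $N$ passes a gap of size $g$ and then a smaller letter, it collects the factor $q^gv=v^{2g+1}$. So $E_N,F_N,\widetilde K_N$ are the operators on the tensor product of the gaps given by \eqref{eq:coprod}. Hence $[E_N,F_N]=(\widetilde K_N-\widetilde K_N^{-1})/(v-v^{-1})$.

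\emph{Mixed commutators.} For $i<N$ we have $F_i(\omega N)=F_i(\omega)N$, and $F_i$ commutes with $\B_{n+1}$. Thus $[E_N,F_i]=0$. Taking adjoints gives $[E_i,F_N]=0$.

\emph{Serre relations.} The relations proved so far imply that each Serre expression in the $F_i$ commutes with every $E_j$ \cite[Chapter 4]{Jan}. Give the letter $x$ degree $N+1-x$. Then each $E_j$ raises degree by one, and the graded pieces of $\TT$ have finite dimension. The orthogonal complement of the images of the $E_j$ is the common kernel of the $F_j$. So $\TT$ is generated from this kernel by the $E_j$, and the Serre expressions in the $F_i$ vanish. Taking adjoints, so do those in the $E_i$.

Finally, \eqref{eq:coprod} gives $\ins_x=E_x\ins_{x+1}-v^{-1}\ins_{x+1}E_x$ for $x<N$. So the image contains every $\ins_x$, and it is closed under adjoints. Formula \eqref{eq:Rins} follows by applying $\omega\B_n^*=\sum_x\del_x(\omega)\,x$ a total of $k$ times.
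\end{proof}

The space $\mathcal K=\bigcap_x\ker\del_x$ is the sum of the kernels of the $\B_n^*$, so it is a $\UU_N$-module. Write it as an orthogonal sum of irreducibles $V_\mu\subseteq V^{\otimes|\mu|}$, with repetitions. For each summand, let $M_\mu$ be the span of the spaces $\ins_{x_1}\cdots\ins_{x_l}V_\mu$, $l\ge0$.

\begin{theorem}\label{thm:branch}
The $M_\mu$ are irreducible $\UU_{N+1}$-modules, and $\TT$ is their orthogonal sum. A $\UU_N$-module $V_\lambda$ occurs in $M_\mu$ at most once, and only if $\lambda\sm\mu$ is a horizontal strip. An operator that comes from $\UU_{N+1}$ and commutes with $\UU_N$ is a scalar on each of these constituents. In particular, the $\R_{n,k}$ commute.
\end{theorem}

\begin{proof}
The part of $M_\mu$ of length $n=|\mu|+l$ is $(V_\mu\otimes V^{\otimes l})\,b_{n,l}$. By \eqref{eq:absorb}, it is a quotient of the $\UU_N$-module $V_\mu\otimes V_{(l)}$. Pieri's rule gives the second claim.

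The space $M_\mu$ is stable under $E_1,\dots,E_N$, and the lowest weight vector of $V_\mu$ is killed by $F_1,\dots,F_N$. By the triangular decomposition, $M_\mu$ is the $\UU_{N+1}$-module generated by this vector. Since $\mathcal K$ is the orthogonal complement of the images of the $\ins_x$, the $M_\mu$ span $\TT$, and the projection of $M_\mu$ to $\mathcal K$ is $V_\mu$. Thus $M_\mu$ is orthogonal to the other summands of $\mathcal K$, and hence to the modules they generate. Applying deletions shows that a nonzero submodule of $M_\mu$ meets $V_\mu$, so $M_\mu$ is irreducible.

The third claim is Schur's lemma. The last follows from \eqref{eq:Rins}, since $\HH_n$ acts faithfully on $V^{\otimes n}$ for $N\ge n$.
\end{proof}

\begin{cor}[Conservation law]\label{cor:conserve}
For all $j\ge0$ and $h\ge1$, we have $Q_j^{(h-1)}b_h=b_h\,Q_j^{(h)}$.
\end{cor}

\begin{proof}
The submodule $\bigoplus_{|\mu|\le j}M_\mu$ contains $V^{\otimes n}$ for $n\le j$, and meets it in $V^{\otimes n}b_{n,n-j}$ for $n\ge j$. So the orthogonal projection on this submodule is $\bigoplus_nQ_j^{(n)}$. It commutes with every $\ins_x$, which means that $(\omega x)Q_j^{(h-1)}b_h=(\omega x)b_hQ_j^{(h)}$ for every word $\omega x$ of length $h$. Now take $N\ge h$.
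\end{proof}

\section{The $L^2$ upper bound}\label{sec:spectral}

We first bound each eigenvalue in terms of the level and $|\mu|$, as Bernstein--Nestoridi \cite{BN} did for $q=k=1$. We will use that $[x]/x$ is nondecreasing and $q^{-x}[x]/x$ is nonincreasing in $x$. Together with $[n]\ge q^k[n-k]$, this gives
\begin{equation}\label{eq:gamma}
\max\Big\{k\log q,\ \frac kn\Big\}\le\gamma\le k\log q+\log\frac n{n-k}.
\end{equation}

\begin{lem}\label{lem:eigen}
Let $\lambda\vdash n$ have level $r$.
\begin{enumerate}
\item[(a)] If $|\mu|=j\le n-k$, then the eigenvalue of $P$ attached to $\lambda\sm\mu$ is at most
\[
\prod_{m=n-k+1}^n\frac{[m-j][m+j-r]}{[m]^2}=\prod_{m=n-k+1}^n\frac{[m-r]}{[m]}\Big(1-\frac{q^{m-j}[j][j-r]}{[m][m-r]}\Big),
\]
with equality if $r=1$.
\item[(b)] On $S^\lambda$ we have $0\le P\le p^r$. If $j\ge2r$, then $P\le p^r\exp(-kq^{-n}j^2/(2n^2))$ on the kernel of $Q_j^{(n)}$ in $S^\lambda$.
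\end{enumerate}
\end{lem}

\begin{proof}
A horizontal strip has at most $\lambda_1$ boxes, so $|\mu|\ge r$. Fix $r\le j=|\mu|$. We claim that
\[
\eigen^{(k)}_{\lambda\sm\mu}\le[k]!\qbinom{n-j}k\qbinom{n+j-r}k
\]
for every horizontal strip with $|\lambda|=n$ whose contents are at most $n-r-1$. Use induction on $n$, removing the rightmost box. The remaining contents are at most $n-r-2$, and the coefficient in Theorem~\ref{thm:BCGS} is at most $[2n-r-k]$. The claimed bound satisfies the recursion with exactly this coefficient, by the identity
\begin{equation}\label{eq:AB}
[A][B]=q^k[A-k][B-k]+[k][A+B-k]
\end{equation}
for $A=n-j$ and $B=n+j-r$. For $\lambda=(n-1,1)$ and $\mu=(j-1,1)$ every step is an equality. Dividing by $[k]!\qbinom nk^2$ gives the first product in (a). The second form is \eqref{eq:AB} with $(m,m-r,m-j)$ in place of $(A,B,k)$.

For (b), note that $\prod_m[m-r]/[m]=\prod_{i<r}[n-k-i]/[n-i]\le p^r$. Since $q^{-x}[x]/x$ is nonincreasing, each fraction subtracted in (a) is at least $q^{-n}|\mu|(|\mu|-r)/n^2$. On the kernel of $Q_j^{(n)}$ we have $|\mu|>j$.
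\end{proof}

\begin{prop}\label{prop:L2}
For all sequences $q_n,k_n$, we have $d_2(\lceil(1+\delta)t_2\rceil)\to0$.
\end{prop}

\begin{proof}
Let $t=\lceil(1+\delta)t_2\rceil$ and let $n$ be large. Then $kt\ge n/2$. This is clear if $k>n/2$. Otherwise \eqref{eq:gamma} gives $\gamma\le(k/n)(a_n\log n+2)$, and we use $\varphi_2(a)\ge(1+a)/2$.

Put $J=(2nq^n\log n)^{1/2}$. In level $r\ge1$, split $1=Q+(1-Q)$, where $Q=Q_j^{(n)}$ and $j=\lceil rJ\rceil$. Lemmas~\ref{lem:count} and~\ref{lem:eigen} give
\[
\|\Pi_rP^t\|_2^2\le p^{2rt}[n]^r\Big(\binom{j+r}r+n^rn^{-r^2}\Big)\le\big(7J[n]p^{2t}\big)^r.
\]
They also give $\|\Pi_rP^t\|_2^2\le(n[n]p^{2t})^r$. Since $[n]\le n^{1+a_n}$, we have
\[
\min(n,7J)\,[n]\,p^{2t}\le10\sqrt{\log n}\ n^{2\varphi_2(a_n)}p^{2t}\le10\sqrt{\log n}\ n^{-\delta}.
\]
Now sum over $r\ge1$.
\end{proof}

\section{The upper bound in the middle phase}\label{sec:middle}

This section is devoted to the following result.

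\begin{theorem}\label{thm:middle}
Suppose that $a_n\to a\in(\frac13,2)$ and $t_*\to\infty$. Let $t=\lceil(1+\delta)t_*\rceil$. Then $d(t)\to0$.
\end{theorem}

In \S\ref{ssec:wall} we reduce to products of sweeps that respect a wall. High levels will be bounded in $L^2$ and low levels in $L^1$, a division used by Teyssier \cite{Tey}. In \S\ref{ssec:plant} we express level $r$ through decks with $r$ planted cards. Measures of this kind are used for random transpositions by Jain--Sawhney \cite{JS}. In \S\ref{ssec:follow} we follow the planted cards that lie below the wall.

Write $\varphi=\varphi(a)$. Since $\gamma=o(\log n)$, \eqref{eq:gamma} gives $k=o(n)$. The derivative of $\log[x]$ is $\log q/(1-q^{-x})$, so $\gamma\sim k\log q$. Hence $kt$ is of order $n$, and $q^{kt}=n^{(1+\delta)\varphi+o(1)}$. Note that $q^{o(n)}=n^{o(1)}$. Fix $0<\eta<\frac14$ with
\begin{equation}\label{eq:eta}
(1-2\eta)(1+\delta)\varphi>\varphi+\eta,
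\end{equation}
and set
\[
\xi=\frac{1+2a}5\in\Big(\frac13,a\Big),\qquad h_0=\Big\lfloor\frac{\xi n}a\Big\rfloor,\qquad J=n^{(1+\xi)/2+\eta}.
\]
This choice balances the cost of a card below the wall against the cost of a card above it:
\begin{equation}\label{eq:balance}
q^{h_0}=n^{\xi+o(1)},\qquad[n-h_0]=n^{\varphi+o(1)},\qquad([n]J)^{1/2}=n^{\varphi+\eta/2+o(1)}.
\end{equation}
Throughout, $n$ is large, and error terms are uniform in all other variables.

\subsection{The wall}\label{ssec:wall}
For $m>n-k$, the product $e_{(n-k,n]}b_{n-k+1}\cdots b_{m-1}$ absorbs $\tau_m,\dots,\tau_{n-1}$ on the right. So \eqref{eq:absorb} gives
\[
P=U^*_{n,n}\cdots U^*_{n,n-k+1}\;e_{(n-k,n]}\;U_{n,n-k+1}\cdots U_{n,n}.
\]
Read the $2kt$ sweeps of $P^t$ from left to right, keeping track of an integer $h$, the \emph{wall}. Initially $h=h_0$. We split each sweep as a convex combination of two terms, according to its highest position.
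\begin{itemize}
\item A downward sweep is either \emph{quiet}, equal to $U_{n,h}^*$, or \emph{loud}, a stochastic element of $\HH_{(h,n]}$. A quiet one changes $h$ to $h-1$.
\item An upward sweep is either \emph{quiet}, equal to $U_{n,h+1}$, or \emph{loud}, a stochastic element of $\HH_{(h,n]}$. A quiet one changes $h$ to $h+1$.
\end{itemize}
A loud sweep leaves $h$ unchanged and has probability at most $q^{-h}$. As long as at most $n^{9/10}$ sweeps have been loud, we have
\begin{equation}\label{eq:wall}
|h-h_0|\le k+n^{9/10}=o(n),
\end{equation}
and thus $q^{-h}\le n^{-1/4}$. By Markov's inequality, with probability $1-o(1)$ at most $n^{9/10}$ sweeps are loud in total. We then call the resulting product $\beta$ \emph{good}. It suffices to show that $\|\beta-\pi\|_1\to0$ uniformly over good $\beta$.

Fix a good $\beta$. It has $kt-o(n)$ quiet sweeps in each direction. Every other factor, including each $e_{(n-k,n]}$, lies in $\HH_{(h,n]}$ for the current wall $h$.

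\begin{lem}\label{lem:contract}
Let $n-n^{1/3}\le m\le n$, and let $h$ satisfy \eqref{eq:wall}. On a Specht module of $\HH_m$ of any level $r$, the operator norm of $U_{m,h}$ is at most $q^{-(1-\eta)r/2}$.
\end{lem}

\begin{proof}
By convexity of $g\mapsto g^*g$, we have $U_{m,h}^*U_{m,h}\le\frac{q^{h-m}}{[h]}\sum_{i\le h}L_i$. An eigenvalue of the right side is $\frac{q^{h-m}}{[h]}\sum q^{c(\square)}$, summed over $h$ distinct boxes. Note that $q^h/[h]\sim\log q$.

Suppose $r\le m/3$. The boxes in the first row contribute at most $q^{-r}$. The others contribute at most $2rq^{r-m}\log q=q^{-r}\cdot o(r\log q)$. The total is at most $q^{-(1-\eta)r}$.

Suppose $r>m/3$. All contents are smaller than $m-r$, so the total is at most $2q^{-r}h\log q=q^{-r}O(\log n)$. This suffices, since $q^{\eta r}$ is at least a fixed positive power of $n$.
\end{proof}

By Lemmas~\ref{lem:count} and~\ref{lem:contract}, for $r>n^{1/3}$ we have
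\[
\|\Pi_r\beta\|_2^2\le\big(2e\,n^{2/3}[n]\,q^{-(1-\eta)(2kt-o(n))}\big)^r\le n^{-\eta r}.
\]
Here we used \eqref{eq:eta} and the inequality $\frac53+a\le2\varphi$, which is equivalent to $a\ge\frac13$. So these levels together contribute $o(1)$ to $\|\beta-\pi\|_1$. As $\Pi_0\beta=\pi$, it remains to prove that
\begin{equation}\label{eq:goal}
\|\Pi_r\beta\|_1\le n^{-\eta r/3}\qquad\text{for }1\le r\le n^{1/3}.
\end{equation}

\subsection{Planted cards}\label{ssec:plant}
For $X\subseteq(0,m]$, let $\tau_X\in\HH_m$ be the basis element of the permutation whose one-line notation lists the complement of $X$ and then $X$, both increasingly. Let $\ell(X)$ be its length. Thus $\tau_X^*$ is a deck whose $|X|$ largest cards occupy the positions $X$. Define
\[
Z_{m,r}=\sum_{X\subseteq(0,m],\ |X|=r}q^{\ell(X)}\,\tau_X\,e_{(0,m-r]}\,\tau_X^*.
\]

\begin{lem}\label{lem:Z}
The element $Z_{m,r}$ acts on $S^\lambda$ as $\zeta_\lambda$ if $\lambda$ has level $r$, and as $0$ if $\lambda$ has larger level.
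\end{lem}

\begin{proof}
Let $z\in\HH_{(m-r,m]}\cong\HH_r$ be central with $\chi^\alpha(z)=D_\alpha/[r]!$ for all $\alpha\vdash r$, and let $g=e_{(0,m-r]}z$. Factor each $w\in\symm_m$ through its coset modulo $\symm_{m-r}\times\symm_r$. Then \eqref{eq:schur} for $\HH_r$ gives $\sum_wq^{\ell(w)}\tau_wg\tau_w^*=[m-r]!\,Z_{m,r}$. By Pieri's rule, the $\HH_r$-module $S^\lambda e_{(0,m-r]}$ is $S^{\bar\lambda}$ in level $r$, and zero in larger levels. So $\chi^\lambda(g)$ is $D_{\bar\lambda}/[r]!$ or $0$, respectively. Now apply \eqref{eq:schur} for $\HH_m$.
\end{proof}

From now on, fix $1\le r\le n^{1/3}$. Let $\Psi\in\HH_n$ be the central element that acts as $1/\zeta_\lambda$ in level $r$ and as $0$ in other levels. Thus $\Pi_r=\Psi Z_{n,r}$. We must control $\Psi$ in $L^1$.

\begin{lem}\label{lem:filter}
If $g\in\HH_n$ has level at most $r$, then $\|\Psi g\|_1\le C^r\|g\|_1$.
\end{lem}

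\begin{proof}
For an integer $u\ge1$, put
\[
S_u=q^{-un}+(1-q^{-u})\,q^{-u(n-1)}\sum_{i=1}^nL_i^u.
\]
By \eqref{eq:JM}, this element is central and stochastic. If $\lambda$ has level $i\le r$, then $S_u$ acts on $S^\lambda$ as
\begin{equation}\label{eq:Su}
q^{-ui}\Big(1+(1-q^{-u})\sum_{\square\text{ below row }1}q^{-uy_\square}\Big),\qquad\text{where }y_\square\ge n-2r.
\end{equation}
Expanding the logarithm of \eqref{eq:zeta}, we see that in level $r$ the series $\sum_{u\ge1}(q^{ur}S_u-1)/u$ acts as $\log\zeta_\lambda$. Let $l=\lceil1/(r\log q)\rceil$, and define
\[
\psi=\exp\Big(-\sum_{u=1}^{20r}\frac{q^{ur}S_u-1}u\Big)\cdot\prod_{i=0}^{r-1}\frac{S_l-q^{-li}}{q^{-lr}-q^{-li}}.
\]
As $q^{20r^2}\le2$, the first factor has $L^1$ norm at most $(20er)^3$. As $q^{-li}-q^{-lr}\ge e^{-2}(r-i)/r$, the second factor is a polynomial in $S_l$ whose coefficients have absolute sum at most $(2e^3)^r$. Thus $\|\psi\|_1\le C^r$.

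Since $q^{y_\square}\ge n^{1/4}$, the omitted terms $u>20r$ of the series sum to $O(rn^{-5r})$ in level $r$. By \eqref{eq:Su}, $S_l$ acts in level $i$ as $q^{-li}+O(re^{-n/r})$. So the second factor is within $C^re^{-n/r}$ of $1$ in level $r$, and within the same distance of $0$ in lower levels. Because $n/r\ge n^{2/3}\gg r\log n$, the scalars by which $\psi$ and $\Psi$ act differ by at most $n^{-4r}$ in all levels up to $r$. Lemma~\ref{lem:count} now gives
\[
\Big\|(\psi-\Psi)\sum_{i\le r}\Pi_i\Big\|_1\le n^{-4r}\Big(\sum_{i\le r}(n[n])^i\Big)^{1/2}\le1.
\]
The lemma follows from submultiplicativity.
\end{proof}

\subsection{Following the cards below the wall}\label{ssec:follow}
Put $j=\lceil rJ\rceil$ and $Q^{(h)}=Q_j^{(h)}$. For $g,g'\in\HH_n$, write $g\equiv g'$ if $g-g'$ has level at most $r-1$. The next lemma is the heart of the proof. Each of $r$ cards gains a factor of about $1/q$ per pair of sweeps. Below the wall this factor is a survival probability, and above it the factor is a contraction in $L^2$.

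\begin{lem}\label{lem:follow}
Let $Y_0\subseteq(h_0,n]$ have $s_0\le r$ elements, and let $G_0\in\HH_{n-s_0}$ have level $r-s_0$. Then $G_0\tau_{Y_0}^*\beta\equiv g$ for some $g\in\HH_n$ of level at most $r$ with
\[
\|g\|_1\le n^{o(r)}\,q^{-(1-2\eta)rkt}\,\big(\|G_0Q^{(h_0)}\|_2+n^{-r}\|G_0\|_2\big).
\]
The $L^2$ norms are taken in $\HH_{n-s_0}$.
\end{lem}

\begin{proof}
\emph{Step 1: a random evolution.} Let $|Y|=s$. Rule \eqref{eq:rule} gives
\begin{equation}\label{eq:four}
\tau_Y^*\tau_i=\begin{cases}
\tau_{i-|Y\cap(0,i]|}\,\tau_Y^*&i\notin Y,\ i+1\notin Y,\\
\tau_{n-s+|Y\cap(0,i]|}\,\tau_Y^*&i\in Y,\ i+1\in Y,\\
\tau^*_{s_iY}&i\notin Y,\ i+1\in Y,\\
q^{-1}\tau^*_{s_iY}+(1-q^{-1})\tau_Y^*&i\in Y,\ i+1\notin Y.
\end{cases}
\end{equation}
In the first case the new generator lies in $\HH_{n-s}$. In the second it commutes with $\HH_{n-s}$. We read the fourth case as a random choice.

We multiply $G_0\tau_{Y_0}^*$ by the factors of $\beta$ one at a time. The product so far will be congruent to $\EE[\sigma G\tau_Y^*]$ for a random triple $(\sigma,G,Y)$. Here $\sigma$ is stochastic, $Y$ lies below the wall, and $G\in\HH_{n-s}$ has level $r-s$, where $s=|Y|$. There are four kinds of transitions.
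\begin{enumerate}
\item[(i)] A factor in $\HH_{(h,n]}$, where $h$ is the wall, preserves $s$. It replaces $G$ by $Gg'$, with $g'\in\HH_{(h,n-s]}$ stochastic.
\item[(ii)] A quiet sweep $U_{n,h}^*=b_h^*\tau_h\cdots\tau_{n-1}$ uses only the first and third cases of \eqref{eq:four}. It replaces $Y$ by $Y-1$ and $G$ by $GU^*_{n-s,h}$.
\item[(iii)] A quiet sweep $U_{n,h}=\tau_{n-1}\cdots\tau_hb_h$ moves the wall from $h-1$ to $h$. If $n\notin Y$, then with probability $q^{-s}$ it moves every element of $Y$ down by one place. It then replaces $Y$ by $Y+1$ and $G$ by $GU_{n-s,h}$.
\item[(iv)] Otherwise that sweep carries one of the $s$ largest cards at some point, and it keeps carrying one of them. After $\tau_{n-1}\cdots\tau_h$ we then have a set $Y'$ with minimum $h$, and $G$ has become $Gg'$ with $g'\in\HH_{(h-1,n-s]}$ stochastic. Now
\[
\tau_{Y'}^*\,b_h=\tau_{n-s}\cdots\tau_h\,\tau^*_{Y'\sm\{h\}}\,b_h=U_{n-s+1,h}\,\tau^*_{Y'\sm\{h\}}.
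\]
We replace $Y$ by $Y'\sm\{h\}$ and $G$ by $\Pi_{r-s+1}Gg'U_{n-s+1,h}\in\HH_{n-s+1}$. The part discarded by the projection has level $r-s$ in $\HH_{n-s+1}$, so it has level at most $r-1$ in $\HH_n$.
\end{enumerate}
The random choices do not depend on $G_0$, and $G$ is linear in $G_0$. Let $g$ be the final value of $\EE[\sigma G\tau_Y^*]$. It has level at most $r$, and $\|g\|_1\le\EE\|G\|_2$. Here and below, $\|G\|_2$ is taken in the current algebra $\HH_{n-s}$.

\emph{Step 2: the effect of one transition.} Put $\rho=q^{1-2\eta}$. Transition (i) does not increase $\|G\|_2$. By Lemma~\ref{lem:contract}, transitions (ii) and (iii) multiply it by at most $q^{-(1-\eta)(r-s)/2}\le\rho^{-(r-s)/2}$. For (iv), put $m=n-s+1$. The products $\tau_w\tau_{m-1}\cdots\tau_i$ with $w\in\symm_{m-1}$ and $i\le m$ are the distinct basis elements of $\HH_m$. So the definition of the norm shows that multiplication by $U_{m,h}$, as a map from $\HH_{m-1}$ to $\HH_m$, scales squared norms by
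\[
\sum_{i\le h}\Big(\frac{q^{h-i}}{[h]}\Big)^2\frac{[m]}{q^{m-i}}=\frac{1-q^{-m}}{1-q^{-h}}\le2.
\]
As $q^r\le2$, transition (iv) multiplies $\|G\|_2$ by at most $2\rho^{-(r-s)/2}$. It occurs at most $r$ times.

\emph{Step 3: the conservation law.} Suppose that $G_0Q^{(h_0)}=0$. Corollary~\ref{cor:conserve} gives
\[
U_{m,h}Q^{(h)}=Q^{(h-1)}U_{m,h}\qquad\text{and}\qquad U_{m,h}^*Q^{(h-1)}=Q^{(h)}U_{m,h}^*.
\]
The elements $g'$ commute with the projection for the wall before the transition. Therefore $GQ^{(h)}=0$ at all times, where $h$ is the current wall. So in (ii) and (iii) we may replace $b_h$ by $b_h(1-Q^{(h)})$. Only Specht modules of $\HH_h$ of level at most $r$ are involved. By Lemma~\ref{lem:eigen}(b) for $P_{h,1}=b_h^*b_h$, these transitions multiply $\|G\|_2$ by at most $\exp(-q^{-h}j^2/(4n^2))$.

Take the geometric mean of this bound and the one from Lemma~\ref{lem:contract}, with weights $\eta$ and $1-\eta$. We keep the factor $\rho^{-(r-s)/2}$ and gain a factor $\exp(-r^2n^{2\eta-1-o(1)})$. The number of these transitions is of order $n$, so the gained factors multiply to at most $n^{-r}$.

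For general $G_0$, split $G_0=G_0Q^{(h_0)}+G_0(1-Q^{(h_0)})$. Steps 2 and 3 show that, at the end,
\begin{equation}\label{eq:pathwise}
\|G\|_2\le2^r\big(\|G_0Q^{(h_0)}\|_2+n^{-r}\|G_0\|_2\big)\prod_l\rho^{-(r-s(l))/2}.
\end{equation}
The product is over the quiet sweeps $l$, and $s(l)$ is the size of $Y$ just before sweep $l$.

\emph{Step 4: averaging.} For $1\le i\le s_0$, let $N_i$ be the number of quiet upward sweeps with $s(l)=i$. The quiet sweeps with $s(l)\ge i$ form an initial segment. By \eqref{eq:wall}, this segment contains at most $o(n)$ more downward than upward sweeps. Summing over $i$ gives $\sum_ls(l)\le2\sum_iiN_i+r\cdot o(n)$. So the product in \eqref{eq:pathwise} is at most $n^{o(r)}\rho^{-rkt}\prod_i\rho^{iN_i}$.

While $s=i$, each quiet upward sweep is of type (iv) with probability at least $1-q^{-i}$. Given the past, $N_i$ is thus dominated by a geometric variable, and the conditional expectation of $\rho^{iN_i}$ is at most
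\[
\frac{(1-q^{-i})\rho^i}{1-q^{-2\eta i}}\le\frac{\rho^i}{2\eta}\le\frac1\eta.
\]
Hence $\EE\prod_i\rho^{iN_i}\le\eta^{-r}=n^{o(r)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:middle}]
We prove \eqref{eq:goal}. Split each set in the definition of $Z_{n,r}$ into $X\subseteq(0,h_0]$ and $Y\subseteq(h_0,n]$. If $|Y|=s$, then $\tau_{X\cup Y}=\tau_Y\tau_X$, where $\tau_X$ is formed in $\HH_{n-s}$, and the lengths add. Thus
\[
Z_{n,r}=\sum_{s=0}^r\ \sum_{\substack{Y\subseteq(h_0,n]\\|Y|=s}}q^{\ell(Y)}\tau_Y\,A_s\,\tau_Y^*,\qquad\text{where}\quad A_s=\sum_{\substack{X\subseteq(0,h_0]\\|X|=r-s}}q^{\ell(X)}\tau_X\,e_{(0,n-r]}\,\tau_X^*\in\HH_{n-s}.
\]
For given $s$, the weights $q^{\ell(Y)}$ sum to $\qbinom{n-h_0}s\le[n-h_0]^s$.

As operators, $0\le A_s\le Z_{n-s,r-s}$. By Lemma~\ref{lem:Z}, $A_s$ has level at most $r-s$, so $A_s\equiv G_0:=\Pi_{r-s}A_s$. By Lemma~\ref{lem:Z} and \eqref{eq:zeta}, the operator norm of $G_0$ is at most $(1+2/n)^r\le2$. The first case of \eqref{eq:four} shows that $G_0=G_0e_{(h_0,n-s]}$. Apply Lemma~\ref{lem:count} to $e_{(h_0,n-s]}Q^{(h_0)}$, with $M=j+1$, and to $1$. This gives
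\[
\|G_0Q^{(h_0)}\|_2^2\le4[n]^{r-s}\frac{(2rJ)^{r-s}}{(r-s)!}\le C^r([n]J)^{r-s},\qquad\|G_0\|_2^2\le4(n[n])^{r-s}.
\]
Since $\Pi_r\beta=\Psi Z_{n,r}\beta$ and $\Psi$ kills lower levels, Lemmas~\ref{lem:filter} and~\ref{lem:follow} yield
\[
\|\Pi_r\beta\|_1\le n^{o(r)}\,q^{-(1-2\eta)rkt}\sum_{s=0}^r[n-h_0]^s\,([n]J)^{(r-s)/2}.
\]
By \eqref{eq:eta} and \eqref{eq:balance}, this is at most $n^{-\eta r/2+o(r)}$, as required.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Our test statistic is a sum of matrix coefficients of $S^{(n-1,1)}$. We estimate their means in \S\ref{ssec:one} and their second moments in \S\ref{ssec:two}.

\subsection{First moments}\label{ssec:one}
The position of the smallest card is a Markov chain with stationary law $\nu(x)=q^{x-1}/[n]$. Accordingly, $\HH_n$ acts on $L^2(\nu)$ by the self-adjoint operators
\begin{equation}\label{eq:onecard}
(\tau_iu)(i)=u(i+1),\qquad(\tau_iu)(i+1)=q^{-1}u(i)+(1-q^{-1})u(i+1),
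\end{equation}
with other values unchanged. The functions of mean zero form a copy of $S^{(n-1,1)}$. Put $\Phi_u(w)=\langle u,\tau_wu\rangle$, and let $\EE_t$ denote expectation when $w$ has law $P^t$. For $u,u'$ of mean zero, Schur orthogonality and $D_{(n-1,1)}=[n]-1$ give
\begin{equation}\label{eq:null}
\EE_\pi\Phi_u=0,\qquad\EE_\pi[\Phi_u\Phi_{u'}]=\frac{\langle u,u'\rangle^2}{[n]-1}.
\end{equation}

\begin{lem}\label{lem:first}
If $u$ has mean zero and norm one, then
\[
\EE_t\Phi_u\ge p^t\Big(1-\frac{kt}{p^2[n]}\sum_{x<n}(u(x+1)-u(x))^2\Big).
\]
\end{lem}

\begin{proof}
Let $p_1=[n-1]/[n]$. For the eigenvector with $|\mu|=j$, put $\epsilon_m=q^{m-j}[j][j-1]/([m][m-1])$. By Lemma~\ref{lem:eigen}(a), $1-P_{n,1}/p_1$ has eigenvalue $\epsilon_n$, and $(P/p)^t$ has eigenvalue at least $1-t\sum_{m>n-k}\epsilon_m$. This holds for $j>n-k$ too, since $\epsilon_j=1$. As $\epsilon_m\le p^{-2}\epsilon_n$ for $m>n-k$, we get
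\[
(P/p)^t\ge1-ktp^{-2}(1-P_{n,1}/p_1)\qquad\text{on }S^{(n-1,1)}.
\]
Put $\alpha_x=[n-x]/[n]$. From \eqref{eq:onecard}, $(b_nu)(x)=\alpha_xu(x)+(1-\alpha_x)u(x+1)$ for $x<n$, while $(b_nu)(n)$ is the mean of $u$. Since $\alpha_x+q^{-1}(1-\alpha_{x-1})=p_1$, we find
\[
\langle u,P_{n,1}u\rangle=\|b_nu\|^2=p_1-\sum_{x<n}\nu(x)\alpha_x(1-\alpha_x)(u(x+1)-u(x))^2.
\]
Finally, $\nu(x)\alpha_x\le p_1/[n]$.
\end{proof}

\subsection{Second moments}\label{ssec:two}
Consider an interval of $W\ge8$ positions with $q^W\le2$, and let $x_0$ be a point of it. A \emph{bump} on this interval is a function $u$ supported there, of mean zero and norm one, with
\[
|u(x)|\le C(W\nu(x_0))^{-1/2},\qquad|u(x+1)-u(x)|\le CW^{-1}(W\nu(x_0))^{-1/2}.
\]
A suitable linear combination of tent functions on the two halves of the interval is a bump.

\begin{lem}\label{lem:second}
If $u,u'$ are bumps on disjoint intervals, then $\EE_t[\Phi_u\Phi_{u'}]\le p^{2t}$. Moreover,
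\[
\EE_t[\Phi_u^2]\le p^{2t}+\frac1{[n]-1}+Cp^t\Big(W\nu(x_0)+\frac{q^{x_0-n}+q^{-x_0}}W\Big).
\]
\end{lem}

\begin{proof}
We first write $\Phi_u\Phi_{u'}$ as a single matrix coefficient. Let $\Omega$ consist of the positions $x$, with weight $\nu(x)/[n]$, and the triples $(z,x,c)$ with $z<x$ and $c\in\{1,2,3\}$, with weight $\nu(z)\nu(x)m_c$. Here $(m_1,m_2,m_3)=(1,1,q-1)$, and we omit $c=3$ if $q=1$.

Let $\tau_i$ act on $L^2(\Omega)$ as follows. On single positions it acts by \eqref{eq:onecard}. On triples with $(z,x)\ne(i,i+1)$, it acts by \eqref{eq:onecard} on the coordinate $z$ or $x$ that lies in $\{i,i+1\}$, if there is one. For $(z,x)=(i,i+1)$ it acts on functions of $c$: by $1$ on constants, and by $-1/q$ on their orthogonal complement in $L^2(m)$. Choose an orthonormal basis $\kappa_0,\kappa_1,\dots$ of $L^2(m)$ with $\kappa_0$ constant. It splits $L^2(\Omega)$ orthogonally into the module \eqref{eq:onecard} and modules induced from $\HH_2\otimes\HH_{n-2}$. The inducing character is trivial for $\kappa_0$, and is sign times trivial for the others. So $L^2(\Omega)$ is a $*$-representation with levels $0,1,2$.

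Define $g=u\otimes u'$ on $\Omega$ by
\[
g(x)=g(z,x,3)=u(x)u'(x),\qquad g(z,x,1)=u(z)u'(x),\qquad g(z,x,2)=u(x)u'(z).
\]
We claim that, for all functions $u,u'$,
\begin{equation}\label{eq:product}
\Phi_u(w)\Phi_{u'}(w)=\langle g,\tau_wg\rangle.
\end{equation}
Both sides are rational in $q$, so we may assume that $q$ is a prime power. We use the walk on flags described in \cite[\S2d]{DR}. Start from a complete flag $\mathcal F$ in $\mathbb F_q^n$. For each letter $s_i$ in a reduced word of $w$, replace the $i$-dimensional subspace by one of the $q$ other possible choices, uniformly. The final flag $\mathcal F'$ has relative position $w$ to $\mathcal F$.

The \emph{position} of a line in a flag is the least dimension of a member that contains it. For a uniform line, the position has law $\nu$ and evolves by \eqref{eq:onecard}. So $\Phi_u(w)$ is the expected product of the values of $u$ at its positions in $\mathcal F$ and $\mathcal F'$. This remains true given $\mathcal F'$, because $GL_n(\mathbb F_q)$ is transitive on pairs of flags in relative position $w$.

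Now take two independent uniform lines. If they coincide, record their position. Otherwise they span a plane, in which one line has some position $z$ and the other $q$ lines have a position $x>z$. Record $(z,x,c)$, where $c$ is $1$, $2$ or $3$ according as the line of position $z$ is the first line, the second, or neither. The law of this record is the weight on $\Omega$. If exactly one of $z,x$ lies in $\{i,i+1\}$, the step $s_i$ moves it like the position of a single line and keeps the distinguished line. If both do, the step replaces the distinguished line by one of the $q$ others, uniformly. So the record evolves by the operators above. The two lines are independent given $\mathcal F'$, and \eqref{eq:product} follows.

Return to real $q$ and to bumps $u,u'$. Then $\|g\|=1$, so \eqref{eq:null}, \eqref{eq:product} and Lemma~\ref{lem:eigen}(b) give
\[
\EE_t[\Phi_u\Phi_{u'}]\le\frac{\langle u,u'\rangle^2}{[n]-1}+p^t\|\Pi_1g\|^2+p^{2t}.
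\]
The single positions contribute at most $\|uu'\|^2/[n]$ to $\|\Pi_1g\|^2$. By Pieri's rule, each induced module contains $S^{(n-1,1)}$ once. By \eqref{eq:onecard}, these copies consist of the functions
\begin{equation}\label{eq:copies}
\kappa_0(c)\,(f(z)+qf(x))\qquad\text{and}\qquad\kappa_i(c)\,(f(z)-f(x))\quad(i\ge1),
\end{equation}
where $f$ has mean zero. If $\|f\|=1$, their squared norms are $1-(1+q)/[n]\ge\frac12$ and $1$, respectively.

Suppose that the interval of $u$ precedes that of $u'$. Then $g$ is supported on $c=1$, where it is $u(z)u'(x)$. It is orthogonal to \eqref{eq:copies}, because $u$ and $u'$ have mean zero. This proves the first claim.

Suppose that $u=u'$. Then $\|u^2\|^2\le C/(W\nu(x_0))$, so the single positions contribute at most $Cq^{-x_0}/W$. For $\|f\|=1$, the inner product of $g$ with a function \eqref{eq:copies} is bounded by
\[
C\sum_{z<x}\nu(z)\nu(x)\big(|u(z)u(x)|+\sqrt{q-1}\,u(x)^2\big)\big(|f(z)|+|f(x)|\big).
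\]
Let $\theta$ be the $\nu$-mass of the positions before the last point of the interval. Then $(q-1)\theta\le2\nu(x_0)$ and $\theta\le2q^{x_0-n}$. By Cauchy--Schwarz, the square of the last display is at most
\[
C\big(W\nu(x_0)+(q-1)\theta+(q-1)\theta^2\|u^2\|^2\big)\le C\big(W\nu(x_0)+q^{x_0-n}/W\big).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Since $\varphi\le\varphi_2\le2\varphi$, Proposition~\ref{prop:L2} proves part (3) and the upper bound in part (2). Assume from now on that $t_*\to\infty$. Passing to subsequences, we may assume that $a_n\to a\in[0,\infty]$. The upper bound in part (1) is Theorem~\ref{thm:middle} if $\frac13<a<2$. Otherwise $t_*\sim t_2$, and it follows from Proposition~\ref{prop:L2}. It remains to prove the lower bounds.

\smallskip
\emph{The case $a<\infty$.} Here $p=n^{-o(1)}$ and $[n]=n^{1+a+o(1)}$. By \eqref{eq:gamma}, $kt\le n^{1+o(1)}$ for all $t\le t_2$. Fix $\xi\in[a/2,a]$ and a small $\eta>0$. Consider the $\lfloor n/\log^2n\rfloor$ consecutive positions that end at $\lfloor\xi n/a\rfloor$, or at $n$ if $a=0$. They satisfy $q^x=n^{\xi+o(1)}$. Put
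\[
W=\lceil n^{(1-\xi)_+/2+\eta}\rceil.
\]
Choose $M=n^{1-o(1)}/W$ disjoint intervals of length $W$ among these positions, with bumps $u_1,\dots,u_M$. Let $\Phi=\sum_i\Phi_{u_i}$. By \eqref{eq:null}, under $\pi$ it has mean $0$ and variance $M/([n]-1)$.

The error term in Lemma~\ref{lem:first} is at most $n^{1-\xi+o(1)}/W^2=o(1)$. Hence $\EE_t\Phi\ge(1-o(1))Mp^t$. Since $W^2\le4n^{1+2\eta}$ and $\xi\ge a/2$, the last bracket in Lemma~\ref{lem:second} is at most $n^{\xi-a+2\eta+o(1)}/W$. Therefore the variances of $\Phi$ under both $P^t$ and $\pi$, divided by $(Mp^t)^2$, are at most
\[
o(1)+p^{-2t}\,n^{-(2+a-(1-\xi)_+/2)+\eta+o(1)}+p^{-t}\,n^{-(1+a-\xi)+2\eta+o(1)}.
\]
Take $t=\lfloor(1-\delta)t_*\rfloor$, so that $p^{-t}\le n^{(1-\delta)\varphi(a)+o(1)}$. Take $\xi=a$, $(1+2a)/5$ or $a/2$ according to the phase. Then both entries of the minimum in \eqref{eq:var} are at least $\varphi(a)$, so the last display tends to $0$ for small $\eta$. By Chebyshev's inequality, the event $\Phi>Mp^t/2$ has probability $1-o(1)$ under $P^t$ and $o(1)$ under $\pi$. Thus $d(t)\to1$.

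For part (2), take $\xi=a$ and $t=\lfloor(1-\delta)t_2\rfloor$. For small $\eta$, Cauchy--Schwarz gives
\[
d_2(t)^2\ge\frac{(\EE_t\Phi)^2}{\EE_\pi[\Phi^2]}\ge n^{2\varphi_2(a)-\eta-o(1)}\,p^{2t}\to\infty.
\]

\smallskip
\emph{The case $a=\infty$.} Now $t_*=t_2\le(1+o(1))\,n/(2k)$ by \eqref{eq:gamma}, and so $k=o(n)$. As in \cite{AW}, we count non-inversions. Let $y=\lfloor n/2\rfloor$, and call the $y$ largest cards \emph{large}. Let $H_x$ be the number of large cards among the first $x$ positions. After a downward sweep, $H_{x-1}$ is at most the previous value of $H_x$. After an upward sweep, $H_x$ is at most one more than the previous value of $H_{x-1}$. So one step of $P=b_{n,k}^*b_{n,k}$ increases $H_y$ by at most $k$.

Initially $H_y=0$. Hence at time $t=\lfloor(1-\delta)t_*\rfloor$ we have $H_y\le(1-\delta/2)y$ with certainty. Such a deck has at least $(\delta y/2)^2$ non-inversions. The $\pi$-probability of all such decks is at most $n!\,q^{-(\delta y/2)^2}$, which tends to $0$ because $a_n\to\infty$. Thus $d(t)\to1$ and $d_2(t)\to\infty$. \qed

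\begin{question}
What are the cutoff window and the limit profile in the middle phase? There the cards that reveal the initial deck lie near an interior position, where both conditions in \eqref{eq:var} are critical at once.
\end{question}

\begin{thebibliography}{99}

\bibitem{AW} S.~Arfaee and B.~Wong, \emph{Cutoff for $q$-deformed classical card shuffles in the type $A$ Iwahori--Hecke algebra}, arXiv:2609.13570.

\bibitem{ABCCL} I.~Axelrod-Freed, S.~Brauner, J.~H.-H.~Chiang, P.~Commins and V.~Lang, \emph{Spectrum of random-to-random shuffling in the Hecke algebra}, arXiv:2407.08644.

\bibitem{BN} M.~Bernstein and E.~Nestoridi, \emph{Cutoff for random to random card shuffle}, Ann. Probab. 47 (2019).

\bibitem{BCGS} S.~Brauner, P.~Commins, D.~Grinberg and F.~Saliola, \emph{The $q$-deformed random-to-random family in the Hecke algebra}, arXiv:2503.17580.

\bibitem{DR} P.~Diaconis and A.~Ram, \emph{Analysis of systematic scan Metropolis algorithms using Iwahori--Hecke algebra techniques}, Michigan Math. J. 48 (2000).

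\bibitem{DS} A.~B.~Dieker and F.~Saliola, \emph{Spectral analysis of random-to-random Markov chains}, Adv. Math. 323 (2018).

\bibitem{GP} M.~Geck and G.~Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford University Press, 2000.

\bibitem{JS} V.~Jain and M.~Sawhney, \emph{Hitting time mixing for the random transposition walk}, preprint, 2024.

\bibitem{Jan} J.~C.~Jantzen, \emph{Lectures on quantum groups}, Amer. Math. Soc., 1996.

\bibitem{Jim} M.~Jimbo, \emph{A $q$-analogue of $U(\gl(N+1))$, Hecke algebra, and the Yang--Baxter equation}, Lett. Math. Phys. 11 (1986).

\bibitem{Laf} N.~Lafreni\`ere, \emph{Eigenvalues of symmetrized shuffling operators}, S\'em. Lothar. Combin. 82B (2019), Article 78.

\bibitem{Mat} A.~Mathas, \emph{Iwahori--Hecke algebras and Schur algebras of the symmetric group}, Amer. Math. Soc., 1999.

\bibitem{RSW} V.~Reiner, F.~Saliola and V.~Welker, \emph{Spectra of symmetrized shuffling operators}, Mem. Amer. Math. Soc. 228 (2014), no.~1072.

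\bibitem{Sub} E.~Subag, \emph{A lower bound for the mixing time of the random-to-random insertions shuffle}, Electron. J. Probab. 18 (2013).

\bibitem{Tey} L.~Teyssier, \emph{Limit profile for random transpositions}, Ann. Probab. 48 (2020).

\bibitem{Voi} D.~Voiculescu, \emph{Symmetries of some reduced free product $C^*$-algebras}, in Lecture Notes in Math. 1132, Springer, 1985.

\end{thebibliography}

\end{document}
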